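# Generalised triangle groups with arbitrary relator: asphericity, hyperbolicity and coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T=\langle f,g\mid f^l,g^m,W^n\rangle$, where $W$ is not a proper power, and let $N$ be the least order of a syllable of $W$. If $2/N+1/n\le 1$, we show that $T$ is virtually the fundamental group of a finite aspherical 2-complex with non-positive immersions. This determines the finite subgroups, Euler characteristic and cohomology of $T$. The condition is the best possible in terms of $N$ and $n$, and it includes the exponent $n=2$, which the general theory of one-relator products does not reach. If no prime below $41$ divides $lm$, then for every word $W$ and every $n\ge2$, all finitely generated subgroups of $T$ are hyperbolic. The main tool is a sharp $W$-cycles inequality for free products of two finite cyclic groups.

## 1. Introduction

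Let $A=\langle f\rangle\cong\mathbb Z/l$ and $B=\langle g\rangle\cong\mathbb Z/m$. Let $W=x_1x_2\cdots x_{2k}$ with $k\ge1$, where the *syllable* $x_i$ is a non-trivial element of $A$ for odd $i$ and of $B$ for even $i$. For $n\ge2$, the group
$$T=\langle f,g\mid f^l=g^m=W^n=1\rangle$$
is a *generalised triangle group*. We assume that $W$ is not a proper power in $A*B$, since otherwise we can replace $W$ by its root and increase $n$. We write $N$ for the least order of a syllable of $W$.

### Previous results

Baumslag, Morgan and Shalen [BMS] showed that $f,g,W$ have orders $l,m,n$ in $T$. Their theorem does not determine the torsion of $T$, its cohomology, or the identities among its relations. To my knowledge, the best results on these questions are the following.

* Howie [H] treated $n\ge4$. Duncan and Howie treated $n=3$ when no syllable has order two (see [DH]). These small cancellation results allow arbitrary factors, but do not reach $n=2$.
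* For $n=2$, results were known only for special words. Most recently, Carroll, Csizmadia and Schillewaert [CCS] used hyperbolic 3-orbifolds to treat Farey words, extending work of Strebel and of Ellis and Williams.
* Coherence was known when $n$ is large compared with the length of $W$ [MW, MPW].
* The $W$-cycles theorem of Helfer–Wise [HW] and Louder–Wilton [LW] has analogues for locally indicable factors [HS] and left-orderable factors [CL, GMW]. These require torsion-free factors.

### New results

A 2-complex $X$ has *non-positive immersions* if every finite connected complex $Y$ immersed in $X$ is contractible or has $\chi(Y)\le0$.

**Theorem A.** *Suppose that $2/N+1/n\le1$; that is, $N\ge4$, or $N=3$ and $n\ge3$.*

1. *A finite-index subgroup of $T$ is the fundamental group of a finite aspherical 2-complex with non-positive immersions. In particular, $T$ is virtually torsion-free and virtually locally indicable, and its finitely generated subgroups are of type $FP_2$. Moreover, $\operatorname{vcd}T=2$ and $\chi(T)=\frac1l+\frac1m+\frac1n-1$.*
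2. *Every finite subgroup of $T$ is conjugate into $A$, $B$ or $C=\langle W\rangle$.*
3. *The relation module of the presentation is $\mathbb Z[T/A]\oplus\mathbb Z[T/B]\oplus\mathbb Z[T/C]$. For every $T$-module $M$ and every $i\ge3$,*
$$H^i(T;M)\cong H^i(A;M)\oplus H^i(B;M)\oplus H^i(C;M),$$
*and likewise for homology.*

It follows that the explicit free resolutions of [CCS], for $T$ and for its central extension, are valid for all these words (Section 6).

**Theorem B.** *Suppose that one of the following holds:*

* *$N\ge3$ and $n\ge4$;*
* *$N\ge4$ and $n\ge3$;*
* *no prime below $41$ divides $lm$, and $n\ge2$.*

*Then every finitely generated subgroup of $T$ is hyperbolic. In particular, $T$ is hyperbolic and coherent.*

Theorem A is new in its entirety for $n=2$. Non-positive immersions and coherence, with no restriction on the length of $W$, are new for every exponent. Hyperbolicity of $T$ is new for $n=2,3$.

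The hypothesis of Theorem A cannot be weakened as a condition on $N$ and $n$: if $2/N+1/n>1$, then $\langle f,g\mid f^N,g^N,(fg)^n\rangle$ is finite. For Farey words of even denominator, it is exactly the hypothesis of [CCS]. We do not treat syllables of order two, or of order three when $n=2$, so some of the odd-denominator groups in [CCS] are not covered. The constant $41$ is not claimed to be optimal.

Both theorems follow from a counting inequality, Theorem C below. We obtain it by replacing the syllables of $W$ with powers of free generators and applying the stacking argument of [LW]. This incurs errors at vertices where the replacement breaks a relation of $A$ or $B$. Only the errors at trivalent vertices are too costly. The new idea is to use two replacements, chosen so that each trivalent vertex causes an error for at most one of them.

## 2. The complex and the counting inequality

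By [BMS], there is a homomorphism $T\to \mathrm{PSL}_2(\mathbb C)$ under which $f,g,W$ have orders $l,m,n$. Finitely generated linear groups are residually finite. Hence these orders are also preserved in some finite quotient $\bar T=T/T_0$.

Read the subscripts of the $x_i$ modulo $2k$, and put $p_i=x_1\cdots x_i$ and $p_0=1$. Define a 2-complex $\widetilde X$ as follows.

* The vertex set is $T/A\sqcup T/B$.
* The edge set is $T$, and the edge $t$ joins $tA$ to $tB$.
* The set of 2-cells is $T/C$. The cell $tC$ is attached along the edges $tp_0,tp_1,\dots,tp_{2kn-1}$.

The attaching paths are immersed. The 1-skeleton is the quotient of the Bass–Serre tree of $A*B$ by the normal closure of $W^n$, which acts freely. The 2-cells kill all conjugates of $W^n$, so $\widetilde X$ is simply connected.

The group $T_0$ acts freely on $\widetilde X$. Thus $X=T_0\backslash\widetilde X$ is a finite complex with fundamental group $T_0$. It has the same description as $\widetilde X$, with $\bar T$ in place of $T$.

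A *side* is an occurrence of an edge in the boundary of a 2-cell. A *corner* is a pair of consecutive sides. The side $tp_i$ of the cell $tC$ has *position* $i\in\mathbb Z/2k$; this does not depend on the representative $t$. Since $W$ has order exactly $n$ in $\bar T$, every edge of $X$ carries exactly one side of each position.

Let $Y\to X$ be a combinatorial map. The sides of $Y$ inherit positions. Call the map *reduced* if distinct sides on the same edge of $Y$ have distinct positions. Immersions are reduced. So are disc diagrams of minimal area, since they have no cancellable pair of 2-cells.

**Theorem C.** *Let $Y\to X$ be reduced, where $Y$ is finite and is the union of its closed 2-cells. Suppose that $Y$ has $V$ vertices, $E$ edges and $F$ two-cells, and that $E_\partial$ of its edges carry only one side. Then*
$$nF\le\kappa\,(E-V)+E_\partial ,$$
*where one may take*

1. *$\kappa=3$ if $N\ge3$;*
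2. *$\kappa=2$ if $N\ge4$;*
3. *some $\kappa=\kappa(l,m)<2$ if no prime below $41$ divides $lm$.*

The constants in (1) and (2) are sharp. Equality holds for $Y=X$ when $W=fg$ and $l=m=3$ or $l=m=4$, respectively.

Fix such a complex $Y$ throughout Sections 3 and 4, and assume $N\ge3$.

Let $v$ be a vertex of $Y$ lying over $\bar tA$, and fix the representative $\bar t$. Each edge $e$ at $v$ maps to $\bar t\xi(e)$ for a unique $\xi(e)\in A$. A corner at $v$ consists of an *incoming* side of position $i-1$ on an edge $e$ and an *outgoing* side of position $i$ on an edge $e'$. We call $x_i$ the syllable of the corner. It satisfies
$$\xi(e')=\xi(e)\,x_i. \tag{1}$$
The same applies to vertices of type $B$.

Since $x_i\ne1$, we have $e\ne e'$. Hence every vertex has valence $d(v)\ge2$, and all terms are non-negative in the formula
$$E-V=\sum_v\frac{d(v)-2}{2}. \tag{2}$$

## 3. Counting with one labelling

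Let $S$ be the set of syllables of $W$ and their inverses. A *labelling* is a function $\sigma\colon S\to\mathbb Z\setminus\{0\}$ with $\sigma(x^{-1})=-\sigma(x)$. It need not be injective.

The *standard labelling* $\sigma_0$ is given by $\sigma_0(f^a)=a$ for $|a|<l/2$ and $\sigma_0(g^b)=b$ for $|b|<m/2$. It is defined because no syllable has order two.

Free groups are bi-orderable, so we may fix a bi-invariant total order on the free group $\langle\alpha,\beta\rangle$. Given a labelling $\sigma$, put $\hat x=\alpha^{\sigma(x)}$ for $x\in S\cap A$ and $\hat x=\beta^{\sigma(x)}$ for $x\in S\cap B$. For a position $i$, define
$$h_\sigma(i)=\hat x_{i+1}\hat x_{i+2}\cdots\hat x_{i+2k}.$$
Then
$$h_\sigma(i)=\hat x_i^{-1}\,h_\sigma(i-1)\,\hat x_i. \tag{3}$$

The function $h_{\sigma_0}$ is injective. Indeed, $h_{\sigma_0}(i)=h_{\sigma_0}(j)$ gives $x_{i+s}=x_{j+s}$ for all $s$, and $W$ is not a proper power. We can therefore order the positions totally by comparing the pairs $(h_\sigma(i),h_{\sigma_0}(i))$ lexicographically.

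A side of $Y$ is *top* if its position is the largest among the sides on its edge. A corner is *top* if both its sides are top. A vertex is *good* if it has a top corner, and *bad* otherwise. Let $b(\sigma)$ be the number of bad vertices.

The next lemma is the count of [LW], with an error term.

**Lemma 1.** *For every labelling $\sigma$,*
$$nF\le E-V+b(\sigma)+E_\partial .$$

*Proof.* Call a corner a *descent* if its incoming side is top and its outgoing side is not. Every edge has exactly one top side, and every side is the incoming side of exactly one corner. So the number of descents is
$$E-\#\{\text{top corners}\}\le E-V+b(\sigma).$$

Let $i_+$ and $i_-$ be the largest and smallest positions. A side of position $i_+$ is always top. A side of position $i_-$ is top only if it is the only side on its edge.

The boundary of each 2-cell contains $n$ non-overlapping arcs, each running from a side of position $i_+$ to the next side of position $i_-$. Each arc contains a descent, unless its last side is the only side on its edge. Hence there are at least $nF-E_\partial$ descents. ∎

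A *$\sigma$-lift* at $v$ is an integer-valued function $\eta$ on the edges at $v$ such that
$$\eta(e')=\eta(e)+\sigma(x_i)$$
for every corner at $v$, in the notation of (1).

**Lemma 2.** *A vertex $v$ is good for $\sigma$ in each of the following cases:*

* *(i) $v$ has both a $\sigma$-lift and a $\sigma_0$-lift;*
* *(ii) $v$ has a $\sigma$-lift $\eta$ such that $\eta(e)=\eta(e')$ implies $\xi(e)=\xi(e')$.*

*Proof.* We may suppose that $v$ has type $A$. Let $\eta$ be a $\sigma$-lift. To a side of position $j$ on an edge $e$ at $v$, assign the element
$$H=\alpha^{\eta(e)}\,h_\sigma(j)\,\alpha^{-\eta(e)} .$$
By (3), the two sides of a corner at $v$ have the same value of $H$. Since the order is invariant under conjugation, comparing $H$ for sides on a single edge is the same as comparing $h_\sigma$.

(i) Define $H_0$ in the same way from the $\sigma_0$-lift. A corner at $v$ that maximises $(H,H_0)$ lexicographically is top.

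(ii) For a corner from $e$ to $e'$ with syllable $x_i$, we have
$$H=\alpha^{\eta(e')}\,\bigl(\hat x_{i+1}\cdots\hat x_{i+2k-1}\bigr)\,\alpha^{-\eta(e)} .$$
The bracketed word is reduced, and it begins and ends with non-zero powers of $\beta$. Thus $H$ determines $\eta(e)$ and $\eta(e')$. By hypothesis it then determines $\xi(e)$ and $\xi(e')$, and hence $x_i$.

Let $\mathcal M$ be the set of corners at $v$ that maximise $H$. They all have the same syllable. Their incoming edges share one value of $\eta$, and their outgoing edges share a different value. So no edge is incoming for one member of $\mathcal M$ and outgoing for another.

Choose a corner in $\mathcal M$ that maximises $h_{\sigma_0}$ on the incoming side. By (3), applied to $\sigma_0$, it also maximises $h_{\sigma_0}$ on the outgoing side. On either of its edges, any other side has smaller $h_\sigma$, or has the same $h_\sigma$ and smaller $h_{\sigma_0}$. This corner is therefore top. ∎

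A *triangle* is a triple $(x,y,z)$ of elements of $S$, all in the same factor, with $xyz=1$. A labelling *preserves* it if $\sigma(x)+\sigma(y)+\sigma(z)=0$.

**Lemma 3.** *A vertex of valence two is good for every labelling. A vertex of valence three is either good for every labelling, or determines a triangle and is good for every labelling that preserves this triangle.*

*Proof.* Form the simple graph whose nodes are the edges at $v$, joining two nodes when some corner joins them. By (1), all corners between two given edges impose the same condition on a lift. If the graph is a forest, lifts therefore exist for every labelling, and Lemma 2(i) applies.

Otherwise $v$ has three edges $e_1,e_2,e_3$, joined in pairs. The elements $\xi(e_j)^{-1}\xi(e_{j+1})$, for $j\in\mathbb Z/3$, form a triangle. If $\sigma$ preserves it, then a $\sigma$-lift exists. This lift is injective because $\sigma$ never vanishes, so Lemma 2(ii) applies. ∎

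## 4. Proof of Theorem C

### Part (1)

By Lemma 3, bad vertices have valence at least three. Hence $b(\sigma_0)\le2(E-V)$ by (2), and Lemma 1 gives the result.

### Part (2)

Define
$$\sigma_1(x)=\begin{cases}3\sigma_0(x)-l\operatorname{sgn}\sigma_0(x),&x\in S\cap A,\\ 3\sigma_0(x)-m\operatorname{sgn}\sigma_0(x),&x\in S\cap B.\end{cases}$$
This function is odd, and it can vanish only at an element of order three. Since $N\ge4$, it is a labelling.

We claim that every triangle is preserved by $\sigma_0$ or by $\sigma_1$. Consider a triangle in $A$; the argument for $B$ is the same. Its three standard labels lie in $(-l/2,l/2)$, so their sum is $0$ or $\pm l$. If the sum is $0$, then $\sigma_0$ preserves the triangle. If the sum is $\pm l$, then all three labels have the sign of the sum. In that case the $\sigma_1$-labels add up to $\pm3l\mp3l=0$.

By Lemma 3, each trivalent vertex is bad for at most one of the two labellings. Using (2), we obtain
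$$\frac{b(\sigma_0)+b(\sigma_1)}2\le\frac12\#\{v:d(v)=3\}+\#\{v:d(v)\ge4\}\le E-V.$$
Averaging Lemma 1 over $\sigma_0$ and $\sigma_1$ proves part (2).

### Part (3)

Write $A$ additively, and suppose that every prime factor of $|A|$ is at least $41$. In the next two lemmas, labellings and triangles are defined on all of $A\setminus\{0\}$.

**Lemma 4.** *There is a finitely supported probability distribution on labellings of $A\setminus\{0\}$ under which every triangle is preserved with probability greater than $1/2$.*

*Proof.* We mix two distributions.

*First distribution.* Choose independent uniformly random characters $\chi_1,\chi_2,\ldots\colon A\to\mathbb R/\mathbb Z$. For $x\ne0$, take the first $j$ with $\chi_j(x)\neq0$. Let $\sigma(x)$ be $l$ times the representative of $\chi_j(x)$ in $(-\frac12,\frac12)$. This almost surely defines a labelling, and there are finitely many possible outcomes.

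Fix a triangle $(x,y,z)$. Let $Q\le(\mathbb R/\mathbb Z)^3$ be the group of all triples $(\chi(x),\chi(y),\chi(z))$, as $\chi$ ranges over the characters of $A$. Its order $q$ divides $l$, and $q\ge41$. The first non-zero triple produced by the $\chi_j$ is uniformly distributed on $Q\setminus\{0\}$.

Let $\Lambda\subset\mathbb R^3$ be the lattice that is the preimage of $Q$, and put
$$D=\Lambda\cap(0,\tfrac12)^3 .$$
Every point of $D$ has coordinate sum $1$. The triangle is preserved provided that the random triple has no zero coordinate and is not in the image of $\pm D$. Each coordinate vanishes on a proper subgroup of $Q$, and hence on at most $(q-1)/41$ non-zero elements. So the probability of preservation is at least
$$1-\frac3{41}-\frac{2|D|}{q-1}. \tag{4}$$

Suppose first that $x,y,z$ are distinct. We claim that $|D|\le(q+5)/6$. We may assume $|D|\ge2$.

* Suppose that $D$ is not collinear. Freiman's lemma in the plane [TV, Lemma 5.13] gives $|D+D|\ge3|D|-3$. The set $D+D$ lies in $\Lambda\cap(0,1)^3$ and has coordinate sum $2$. The involution $t\mapsto(1,1,1)-t$ of $\Lambda\cap(0,1)^3$ exchanges the coordinate sums $1$ and $2$. Thus $|D+D|\le(q-1)/2$, which gives the claim.
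* Suppose that $D$ is collinear. As the intersection of a lattice with a convex set, it is then an arithmetic progression, say with difference $u$. If the image of $u$ does not generate $Q$, then $|D|\le q/41$. If it does generate $Q$, then the coordinates of $qu$ are distinct non-zero integers, because characters separate the elements $0,x,y,z$. These integers add up to zero, so one has absolute value at least $3$. Hence $3(|D|-1)/q<1/2$, which again gives the claim.

For distinct $x,y,z$, the bound (4) is therefore at least
$$\frac23-\frac3{41}-\frac2{q-1}\ge\frac23-\frac3{41}-\frac1{20}>0.543 .$$

Every other triangle is a permutation of $(x,x,-2x)$. It is preserved when the representative of the first non-zero $\chi_j(x)$ has absolute value less than $1/4$. This has probability
$$\frac{2\lfloor q/4\rfloor}{q-1}\ge\frac12-\frac1{q-1}\ge0.475 .$$

*Second distribution.* Doubling permutes the pairs $\{\pm x\}$ with $x\ne0$. Each orbit has length $r\ge6$, since the order of $x$ divides $2^r-1$ or $2^r+1$. In each orbit, choose a pair $\{\pm x\}$ uniformly, and put $\sigma(\pm2^jx)=\pm2^j$ for $0\le j<r$. Each triangle $(y,y,-2y)$ is then preserved with probability at least $5/6$.

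Use the first distribution with probability $0.925$ and the second with probability $0.075$. The lemma follows from
$$0.925\cdot0.543>\tfrac12\qquad\text{and}\qquad 0.925\cdot0.475+0.075\cdot\tfrac56>\tfrac12 .\qquad ∎$$

The next lemma is a standard rectification argument from additive combinatorics.

**Lemma 5.** *Let $\Xi\subset A$ have at most four elements. There are an injection $\eta\colon\Xi\to\mathbb Z$ and a labelling $\sigma$ such that $\sigma(s-t)=\eta(s)-\eta(t)$ for all distinct $s,t\in\Xi$.*

*Proof.* For each equation $s-t=s'-t'$ that holds in $\Xi$, form the vector $\mathbf e_s-\mathbf e_t-\mathbf e_{s'}+\mathbf e_{t'}\in\mathbb Z^\Xi$. Since $A$ has no element of order two, these vectors have length at most $\sqrt6$. Their coordinates add up to zero, so their rational span $U$ has dimension at most three.

Suppose that $\mathbf e_s-\mathbf e_t\in U$ for some $s\ne t$. By Cramer's rule and Hadamard's inequality, $\Delta(\mathbf e_s-\mathbf e_t)$ is an integer combination of our vectors for some integer $\Delta$ with $0<\Delta\le6^{3/2}<41$. Then $\Delta(s-t)=0$ in $A$, which is impossible.

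Hence some integral linear functional vanishes on $U$ and on no $\mathbf e_s-\mathbf e_t$ with $s\neq t$. Let $\eta(s)$ be its value at $\mathbf e_s$. The formula for $\sigma$ is then well defined, odd and non-zero on the non-zero differences of $\Xi$. Extend it arbitrarily to a labelling. ∎

Modify the distribution of Lemma 4 by giving a small positive probability to a labelling from Lemma 5, for each of the finitely many sets $\Xi$. If these probabilities are small enough, every triangle is still preserved with probability greater than $1/2$. Do the same independently for $B$, and restrict to $S$.

By Lemma 3, a trivalent vertex is bad with probability less than $1/2$. A vertex of valence four is good with positive probability: take $\Xi$ to be the set of values of $\xi$ at that vertex, and apply Lemma 2(ii) to $\eta\circ\xi$.

There are only finitely many triangles and sets $\Xi$. Hence there is $\theta\in[\frac23,1)$, depending only on $l$ and $m$, such that every vertex satisfies
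$$\Pr(v\text{ is bad})\le\theta\,\frac{d(v)-2}2 .$$
For $d(v)\ge5$ this holds because the right side is at least $1$. Taking expectations in Lemma 1 and using (2) proves part (3), with $\kappa=1+\theta$. ∎

## 5. Asphericity, torsion, hyperbolicity and coherence

We use the following published results.

* If a 2-complex has non-positive immersions, then its fundamental group is locally indicable [W], and the complex is aspherical or simply connected ([W]; see [JL, §2.4]).
* Every finitely generated subgroup of such a fundamental group is of type $FP_2$ over $\mathbb Z$ [JL, Theorem 1.2].
* In a hyperbolic group of cohomological dimension two, every subgroup of type $FP_2$ is hyperbolic [G].

We also need one observation. Let $Y$ be a finite connected 2-complex with at least one 2-cell, and let $Z$ be the union of its closed 2-cells. Then $Y/Z$ is a connected graph, so
$$\chi(Y)\le\chi(Z). \tag{5}$$

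### Proof of Theorem A(1)

Under the hypothesis, Theorem C holds with some $\kappa\le n$.

Let $Y\to X$ be an immersion, with $Y$ finite and connected. Collapse 2-cells through edges carrying only one side until no such edge remains. This preserves the homotopy type.

If no 2-cell remains, then $Y$ is a tree or $\chi(Y)\le0$. Otherwise, apply Theorem C to the union $Z$ of the closed 2-cells. It gives $nF\le n(E-V)$, so $\chi(Z)\le0$. By (5), $\chi(Y)\le0$. Thus $X$ has non-positive immersions.

If $X$ were simply connected, it would have $\chi(X)\ge1$ and so would be contractible. Hence $X$ is aspherical in every case, and $\widetilde X$ is contractible.

The group $T_0=\pi_1X$ is therefore torsion-free and locally indicable. Its finitely generated subgroups are of type $FP_2$, and this property passes to finite-index overgroups. Counting the cells of $X$ gives
$$\chi(T)=\frac{\chi(X)}{|\bar T|}=\frac1l+\frac1m-1+\frac1n .$$
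Finally, $\operatorname{vcd}T\le2$. Equality holds because $H_2(T;\mathbb Q)\ne0$, as we show in Section 6. ∎

### Proof of Theorem A(2)

The only points of $\widetilde X$ with non-trivial stabiliser in $T$ are the vertices and the centres of the 2-cells. They form a discrete set, and their stabilisers are the conjugates of $A$, $B$ and $C$.

By Smith theory, a finite $p$-group acting on a finite-dimensional contractible complex has a non-empty $\mathbb F_p$-acyclic fixed set. So every non-trivial finite $p$-subgroup of $T$ fixes exactly one point. In particular, a non-trivial element of finite order fixes at most one point.

Let $K\le T$ be finite and non-trivial. Consider a $K$-orbit with stabiliser $K_1\ne1$. Exactly $|K|(1-1/|K_1|)\ge|K|/2$ non-trivial elements of $K$ fix a point of this orbit. Different orbits account for disjoint sets of elements, so there is at most one such orbit.

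Every non-trivial Sylow subgroup of $K$ fixes a point, which must lie in this orbit. The size of the orbit is therefore coprime to $|K|$, and so equals $1$. Thus $K$ fixes a point. ∎

### Proof of Theorem B

In each of the three cases, Theorem A applies and Theorem C holds with some $\kappa<n$.

Take a null-homotopic edge loop of length $L$ in $X$, and a disc diagram for it of minimal area $F$. Suppose $F>0$, and let $Z$ be the union of the closed 2-cells of the diagram. The map $Z\to X$ is reduced, and $E_\partial\le L$. By (5) we have $\chi(Z)\ge1$, so $E-V\le F$. Theorem C gives $nF\le\kappa F+L$, that is,
$$F\le\frac{L}{n-\kappa}.$$

This linear isoperimetric inequality shows that $T_0$ is hyperbolic. By Theorem A(1), $T_0$ has cohomological dimension two and its finitely generated subgroups are of type $FP_2$. They are therefore hyperbolic, by [G]. Every finitely generated subgroup of $T$ contains one of them with finite index, and so is hyperbolic too. ∎

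## 6. The identity theorem and free resolutions

Assume $2/N+1/n\le1$. Choose integer exponents for the syllables, so that $W$ is a word in $f$ and $g$. Let $W_f,W_g$ be its Fox derivatives, and put
$$\mathbf N_f=\sum_{j=0}^{l-1}f^j,\qquad \mathbf N_g=\sum_{j=0}^{m-1}g^j,\qquad \mathbf N_W=\sum_{j=0}^{n-1}W^j.$$
As in [CCS], modules are left modules and matrices act on row vectors from the right. Define
$$\delta_1=\begin{bmatrix}f-1\\ g-1\end{bmatrix},\qquad 
\delta_2=\begin{bmatrix}\mathbf N_f&0\\0&\mathbf N_g\\ \mathbf N_WW_f&\mathbf N_WW_g\end{bmatrix},$$
and, for $j\ge1$,
$$\delta_{2j+1}=\operatorname{diag}(f-1,\,g-1,\,W-1),\qquad \delta_{2j+2}=\operatorname{diag}(\mathbf N_f,\mathbf N_g,\mathbf N_W).$$

### Proof of Theorem A(3)

Let $P$ be the Cayley graph of $T$ with one 2-cell attached for each coset in $T/A$, $T/B$ and $T/C$, along $f^l$, $g^m$ and $W^n$ respectively.

The cells of the first two kinds are embedded polygons that meet only at vertices. Retract each of them onto the cone on its vertex set. Their union becomes the barycentric subdivision of the 1-skeleton of $\widetilde X$, and the remaining attaching maps become homotopic to those of $\widetilde X$. Hence $P\simeq\widetilde X$ is contractible.

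The cellular chain complex of $P$ now shows that $\delta_2$ induces an isomorphism
$$\mathbb Z[T/A]\oplus\mathbb Z[T/B]\oplus\mathbb Z[T/C]\;\xrightarrow{\ \cong\ }\;\ker\delta_1 . \tag{6}$$
The right side is the relation module. Equivalently, $\ker\delta_2=\operatorname{im}\delta_3$.

It follows that
$$\cdots\xrightarrow{\delta_4}\mathbb ZT^3\xrightarrow{\delta_3}\mathbb ZT^3\xrightarrow{\delta_2}\mathbb ZT^2\xrightarrow{\delta_1}\mathbb ZT\to\mathbb Z\to0$$
is a free resolution. Indeed, from degree two onwards it is the sum of the standard periodic resolutions for $A$, $B$ and $C$, induced to $T$ and shifted by two. This also gives the stated formulas for homology and cohomology in degrees at least three.

After applying the augmentation map, $\delta_3$ vanishes and $\delta_2$ has rank two. Thus $H_2(T;\mathbb Z)\cong\mathbb Z$, as used in Section 5. ∎

**Corollary D.** *Suppose that $2/N+1/n\le1$, and let $G=\langle f,g\mid f^l=g^m=W^n\rangle$. Then the central element $c=f^l$ has infinite order, and*
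$$0\to\mathbb ZG\xrightarrow{d_3}\mathbb ZG^2\xrightarrow{d_2}\mathbb ZG^2\xrightarrow{d_1}\mathbb ZG\to\mathbb Z\to0$$
*is a free resolution, where*
$$d_1=\begin{bmatrix}f-1\\ g-1\end{bmatrix},\quad d_2=\begin{bmatrix}\mathbf N_WW_f-\mathbf N_f&\mathbf N_WW_g\\ \mathbf N_WW_f&\mathbf N_WW_g-\mathbf N_g\end{bmatrix},\quad d_3=\begin{bmatrix}W_f(f-1)&W_g(g-1)\end{bmatrix}.$$
*In particular, $G$ is torsion-free of cohomological dimension three.*

*Proof.* Let $\Phi$ be the free group on $f,g$, and let $R=\ker(\Phi\to T)$. Taking coinvariants in (6) shows that $R/[\Phi,R]$ is free abelian on the three relators. The subgroup $\langle c\rangle\le G$ is obtained from it by identifying these three generators, so it is infinite cyclic. Hence $c-1$ and $W-1$ are not zero divisors in $\mathbb ZG$.

The rest follows the argument of [CCS, Theorem 9.5]. The maps $d_1,d_2$ are those of the presentation of $G$, so the sequence is exact in degrees at most one. Fox's formula
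$$W_f(f-1)+W_g(g-1)=W-1$$
gives $d_3d_2=0$. It also shows that $d_3$ is injective, because $W-1$ is not a zero divisor.

Suppose that $(u_1,u_2)d_2=0$, and put $u=u_1+u_2$. Then
$$u\mathbf N_WW_f=u_1\mathbf N_f,\qquad u\mathbf N_WW_g=u_2\mathbf N_g. \tag{7}$$
Modulo $c-1$, the vector $(-u_1,-u_2,u)$ lies in $\ker\delta_2=\operatorname{im}\delta_3$. Since $c-1=\mathbf N_W(W-1)$, it follows that $u=\lambda(W-1)$ for some $\lambda\in\mathbb ZG$.

Multiply the two equations in (7) on the right by $f-1$ and $g-1$ respectively, and cancel $c-1$. This gives $(u_1,u_2)=\lambda d_3$, so the sequence is exact. Finally, $d_3$ vanishes under the augmentation map, so $H_3(G;\mathbb Z)\cong\mathbb Z$ and $\operatorname{cd}G=3$. ∎

## References

[BMS] G. Baumslag, J. W. Morgan and P. B. Shalen, *Generalized triangle groups*, Math. Proc. Cambridge Philos. Soc. 102 (1987), 25–31.

[CCS] S. P. Carroll, T. Csizmadia and J. Schillewaert, *Resolutions of orbifold generalised triangle groups*, arXiv:2610.20932.

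[CL] L. Chen and Y. Lodha, *The Wiegold problem and free products of left-orderable groups*, arXiv:2510.26073.

[DH] A. J. Duncan and J. Howie, *One relator products with high-powered relators*, in Geometric Group Theory, Vol. 1, LMS Lecture Note Ser. 181 (1993), 48–74.

[G] S. M. Gersten, *Subgroups of word hyperbolic groups in dimension 2*, J. London Math. Soc. 54 (1996), 261–283.

[GMW] A. González, T. Mittal and A. Wood, *One-relator products of left-orderable groups*, arXiv:2611.33084.

[H] J. Howie, *The quotient of a free product of groups by a single high-powered relator, I and II*, Proc. London Math. Soc. 59 (1989), 507–540, and 61 (1990), 33–62.

[HS] J. Howie and H. Short, *Coherence and one-relator products of locally indicable groups*, arXiv:2001.01627.

[HW] J. Helfer and D. T. Wise, *Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups*, Int. Math. Res. Not. (2016), 2813–2827.

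[JL] A. Jaikin-Zapirain and M. Linton, *On the coherence of one-relator groups and their group algebras*, Ann. of Math. 201 (2025); arXiv:2303.05976.

[LW] L. Louder and H. Wilton, *Stackings and the W-cycles conjecture*, Canad. Math. Bull. 60 (2017), 604–612.

[MPW] E. Martínez-Pedroza and D. T. Wise, *Local quasiconvexity of groups acting on small cancellation complexes*, arXiv:1009.3407.

[MW] J. P. McCammond and D. T. Wise, *Coherence, local quasiconvexity, and the perimeter of 2-complexes*, Geom. Funct. Anal. 15 (2005), 859–927.

[TV] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.

[W] D. T. Wise, *Coherence, local indicability and nonpositive immersions*, J. Inst. Math. Jussieu 21 (2022), 659–674.
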